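# Effective Mass Dirac-Morse Problem with the Exact Spin-Orbit Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dirac equation with a Morse-type mass function and Morse-type scalar and vector potentials is studied for every spin-orbit quantum number $\kappa$, with no approximation to the centrifugal and spin-orbit terms. A Langer transformation adapted to the spin-orbit operator gives an energy equation $\Phi_\kappa(E)=(n+\frac12)\pi$. Its error is proved to be less than $\pi/2$ for every level, every $\kappa$, and every depth and range of the well. The equation isolates the levels and fixes their number to within one. The usual constraint between the mass and the potentials is not needed: the effective mass that it would make constant may vary by up to one third. In the pseudospin case, no bound state satisfies the energy equation obtained from the Pekeris approximation. In the spin case, that approximation can miss arbitrarily many levels.

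---

A position-dependent mass (PDM) is a standard description of carriers in graded semiconductors and heterostructures [1, 2]. In the Dirac equation it acts like a Lorentz scalar potential, and exact results are scarce once angular momentum is included. The Morse potential [3] is a typical example. It is solvable in one dimension, even with a PDM and a local Fermi velocity [4], but the analytic spectra in three dimensions rest on approximations for general $\kappa$.

Most of these spectra also rely on a symmetry. Let $\Sigma=V_v+V_s$ and $\Delta=V_v-V_s$ be the sum and difference of the vector and scalar potentials. For constant mass, the Dirac equation has pseudospin symmetry when $\Sigma$ is constant and spin symmetry when $\Delta$ is constant [5, 6]. For a PDM the conditions are that $m+\Sigma$ or $m-\Delta$ is constant. In either case one spinor component obeys an equation with no spin-orbit term.

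Arda, Sever, Tezcan and Akçay [7] treated the PDM Dirac-Morse problem by imposing $dm/dr=-d\Sigma/dr$ and replacing $1/r^2$ by the exponentials of Pekeris [8]. The same replacement has been used for constant mass [9] and with tensor couplings [10]. The review [6] notes that its validity needs examination. Accurate numerical levels exist for particular parameters [11]. Semiclassical rules for the Dirac equation are also known [12, 13], but they are asymptotic statements. For the Schrödinger equation, the closed-form limits of Brau and Calogero [14] relate the number of bound states to a phase integral with a logarithmic remainder. In this letter we obtain an energy equation for the coupled Dirac system with an absolute error bound. We know of no earlier bound of this kind for the Dirac-Morse problem.

We take $\hbar=c=1$ and write the upper and lower radial components as $\chi/r$ and $\phi/r$. For $\kappa=\pm1,\pm2,\dots$ they satisfy

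$$
\chi'+\frac{\kappa}{r}\chi=-B\phi,\qquad \phi'-\frac{\kappa}{r}\phi=A\chi, \tag{1}
$$

where $A=m+\Sigma-E$ and $B=\Delta-m-E$. When $A>0$, elimination of $\chi$ gives $\mathcal L\phi+AB\phi=0$, with

$$
\mathcal L=A\Big(\frac{d}{dr}+\frac{\kappa}{r}\Big)\frac1A\Big(\frac{d}{dr}-\frac{\kappa}{r}\Big)
=\frac{d^2}{dr^2}-\frac{\kappa(\kappa-1)}{r^2}-\frac{A'}{A}\Big(\frac{d}{dr}-\frac{\kappa}{r}\Big). \tag{2}
$$

The last term is the one removed by the constraint of Ref. [7]. We keep it.

We first describe the method for a general equation on the real line,

$$
w''(z)+Q(z)w(z)=0,\qquad Q=W-L^2,\qquad L\ne0 . \tag{3}
$$

The argument is a Sturm comparison in the Liouville variable, an idea that goes back to Makai [15] and Hartman [16]. We assume that

- $W$ is twice continuously differentiable, and $W<L^2$ for large $|z|$;
- the set $\{W>0\}$ is an interval, on which $(W^{-1/4})''>0$.

Let $w\not\equiv0$ be a real solution that tends to zero at $-\infty$. Let $Z$ be its number of zeros, and put $\Phi=\int Q_+^{1/2}dz$, where $Q_+=\max(Q,0)$. We shall prove that

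$$
\lfloor\Phi/\pi\rfloor\le Z\le\lceil\Phi/\pi\rceil , \tag{4}
$$

and, if $w$ also tends to zero at $+\infty$, that

$$
Z\pi<\Phi<(Z+1)\pi . \tag{5}
$$

If $Q\le0$ everywhere, then $|w|$ is convex and increasing. In that case $Z=\Phi=0$ and $w$ does not decay at $+\infty$. Otherwise, convexity of $W^{-1/4}$ shows that $\{Q>0\}$ is a bounded interval $(z_1,z_2)$ whose end points are simple zeros of $Q$. On this interval define

$$
x=\int_{z_1}^z\!\sqrt Q\,dz,\qquad g=\frac{Q'}{4Q^{3/2}},\qquad v=Q^{1/4}w,\qquad \eta=Q^{-1/4}w' .
$$

Then $v_x=\eta+gv$ and $\eta_x=-v-g\eta$. A second differentiation gives

$$
v_{xx}+(1+\omega)v=0,\qquad \eta_{xx}+(1-\omega-2g^2)\eta=0, \tag{6}
$$

where $\omega=-g_x-g^2=(5Q'^2-4QQ'')/(16Q^3)$. The function $\omega$ is positive, because

$$
5Q'^2-4QQ''=\Big(1-\frac QW\Big)5W'^2+\frac QW\big(5W'^2-4WW''\big)
$$

and the last bracket equals $16W^{9/4}(W^{-1/4})''$.

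Every interval $(x_0,x_0+\pi)\subset(0,\Phi)$ contains a zero of $v$. Suppose instead that $v>0$ there. The function $v\cos(x-x_0)-v_x\sin(x-x_0)$ has derivative $\omega v\sin(x-x_0)>0$. Its limit is nonnegative at the left end and nonpositive at the right end, which is a contradiction. This includes the case where an end is a turning point $z_i$, since both terms are then $O(|z-z_i|^{1/4})$. Hence $Z\ge\lfloor\Phi/\pi\rfloor$, and in particular $\Phi<(Z+1)\pi$.

The coefficient in the equation for $\eta$ is less than one. By Sturm's comparison theorem, the zeros of $w'$ in $(z_1,z_2)$ are therefore more than $\pi$ apart in $x$. Convexity gives $ww'>0$ on $(-\infty,z_1]$. It also shows that $|w|$ cannot decrease after a critical point in $[z_2,\infty)$. Thus each zero of $w$ is preceded by its own critical point in $(z_1,z_2)$, so that $\Phi>(Z-1)\pi$. If $w$ decays at $+\infty$, there is one more critical point in $(z_1,z_2)$, so that $\Phi>Z\pi$. This proves Eqs. (4) and (5).

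We now turn to the Morse potential,

$$
V_M=D(s^2-2s),\qquad s=e^{-\alpha(r-r_0)},\qquad \beta=\alpha r_0,\qquad Y=e^\beta ,
$$

with $D,\alpha,r_0>0$. More generally, we let each of $m$, $V_s$ and $V_v$ be an arbitrary real quadratic polynomial in $y=e^{-\alpha r}$. Then

$$
m+\Sigma=\mu_1+u,\quad u=\tilde p\,y+\tilde q\,y^2;\qquad
m-\Delta=\mu_2-U,\quad U=p\,y+q\,y^2, \tag{7}
$$

so that $A=\mu_1-E+u$ and $B=U-\mu_2-E$. We assume $\mu_1+\mu_2>0$. By a level we mean an eigenvalue of the radial problem in the gap $-\mu_2<E<\mu_1$. We work in the energy range

$$
I=\big\{E:\ -\mu_2<E<\mu_1-3(|\tilde p|+|\tilde q|)\big\}. \tag{8}
$$

No restriction is placed on $p$, $q$, $\alpha$ or $\kappa$. Under the constraint of Ref. [7] one has $u=0$, and $I$ is the whole gap.

Let a dot denote $r\,d/dr$, and put $P=\dot A/A$. For $E\in I$ we have $A\ge\frac23(\mu_1-E)>0$ and $(|\tilde p|+|\tilde q|)/A\le\frac12$. Also $te^{-t}\le e^{-1}$ and $|t^2-t|e^{-t}<0.31$ for $t\ge0$. Since $\dot P=\ddot u/A-P^2$, it follows that

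$$
|P|\le\tfrac15,\qquad |\dot P|\le\tfrac15 . \tag{9}
$$

To bring Eq. (2) to the form (3), we introduce an average of the effective mass $A$:

$$
L=\tfrac12-\kappa,\qquad \bar A(r)=\int_0^1A\big(r\,\xi^{1/(2L)}\big)\,d\xi,\qquad \lambda=\frac{LA}{\bar A}. \tag{10}
$$

For either sign of $L$ it satisfies $(r^{2L}\bar A)'=2Lr^{2L-1}A$. We set

$$
z=\ln r+\frac{\ln\bar A}{2L},\qquad w=\frac{\phi}{\sqrt{r\bar A}} . \tag{11}
$$

For constant $A$ this is Langer's transformation [17]. Since $dz/dr=A/(r\bar A)>0$, it maps $(0,\infty)$ onto the real line. For every smooth function $f(r)$,

$$
\Big(\frac{d^2}{dz^2}-L^2\Big)\frac{f}{\sqrt{r\bar A}}=\Big(\frac{r\bar A}{A}\Big)^2\frac{\mathcal Lf}{\sqrt{r\bar A}} . \tag{12}
$$

Indeed, the two sides have the same coefficient of $f''$. Both annihilate the independent functions $r^\kappa$ and $r^{1-\kappa}\bar A$, which are mapped to $e^{\mp Lz}$. The Dirac equation is therefore exactly Eq. (3) with $W=r^2\bar A^2B/A$. Its phase integral is

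$$
\Phi_\kappa(E)=\int_0^\infty\left[AB-\frac{(\kappa-\frac12)^2}{r^2}\,\frac{A^2}{\bar A^2}\right]_+^{1/2}dr . \tag{13}
$$

The spin-orbit interaction is contained in the factor $A/\bar A$.

We next check the assumptions on $W$. It tends to zero as $r\to0$ and is negative for large $r$. Its convexity property rests on the identity

$$
9U'^2-8UU''=\alpha^2\,(p\,y-2q\,y^2)^2\ \ge0 . \tag{14}
$$

Thus $U^{-1/8}$ is convex on the interval $\{U>0\}$, and $\{W>0\}=\{U>\mu_2+E\}$ is an interval. On that interval $0<B<U$, so Eq. (14) gives $9B'^2-8BB''\ge0$. Equivalently,

$$
5B'^2-4BB''\ge\tfrac12B'^2 . \tag{15}
$$

We also need to control $\lambda$. By Eq. (9), the ratio $A(r\xi^{1/(2L)})/A(r)$ lies between $\xi^{1/(10|L|)}$ and its reciprocal. Integrating over $\xi$ and using $|L|\ge\frac12$, we obtain

$$
\Big|\frac{\lambda}{L}-1\Big|\le\frac1{10|L|}\le\frac15 . \tag{16}
$$

Put $h=L+P/2-\lambda$. Equation (10) gives $\dot\lambda=2\lambda h$, and hence $\dot h+2\lambda h=\dot P/2$. The function $h$ is bounded, while $\lambda$ has a fixed sign and stays away from zero. We integrate this equation in $\ln r$, from $-\infty$ if $L>0$ and from $+\infty$ if $L<0$. The result is

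$$
|h|\le\frac{\sup|\dot P|}{4\inf|\lambda|}\le\frac1{16|L|}. \tag{17}
$$

The factor $1/|L|$ in this estimate makes the final bound uniform in $\kappa$.

Now $W^{-1/4}=R/\sqrt{r\bar A}$ with $R=(A/B)^{1/4}$. Equation (12) with $f=R$ gives

$$
\frac{d^2}{dz^2}W^{-1/4}=\frac{\bar A^2}{A^2}\,W^{-1/4}\,\Gamma,\qquad
\Gamma=\frac{r^2}{R}\Big(R''-\frac{A'}{A}R'\Big)+\lambda^2-\kappa(\kappa-1)+\kappa P .
$$

With $S=\dot B/B$, the first part of $\Gamma$ is

$$
\frac{r^2(5B'^2-4BB'')}{16B^2}+\frac{PS}{8}+\frac{\dot P-P}{4}-\frac{3P^2}{16}
\ \ge\ \frac{(S+2P)^2}{32}+\frac{\dot P-P}{4}-\frac{5P^2}{16},
$$

where Eq. (15) has been used. Substituting $\kappa=\frac12-L$ and $\lambda=L+P/2-h$, we find that the remaining part equals

$$
\frac14+\frac P2-2Lh+\Big(\frac P2-h\Big)^2 .
$$

Equations (9) and (17) now give

$$
\Gamma\ge\frac14+\frac{P+\dot P}{4}-\frac{5P^2}{16}-2Lh\ \ge\ \frac14-\frac1{10}-\frac1{80}-\frac18=\frac1{80}>0 . \tag{18}
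$$

The regular solution has $\phi=O(r^{|L|+1/2})$, so $w\to0$ as $z\to-\infty$. For a bound state, $w\to0$ at $+\infty$ as well. Equations (4) and (5) therefore apply throughout $I$.

It remains to relate zeros to levels. As in Ref. [18], consider the Sturm-Liouville operator $T(E)$ with quadratic form

$$
\int_0^\infty\Big(\frac{|\phi'-\kappa\phi/r|^2}{A}-B|\phi|^2\Big)dr,\qquad \phi\in H_0^1(0,\infty).
$$

Its essential spectrum begins at $\mu_2+E>0$, and $E$ is a level exactly when $0$ is an eigenvalue of $T(E)$. We use the following statements of oscillation theory [19]:

- The eigenvalues below the essential spectrum are simple.
- The eigenfunction of index $n=0,1,\dots$ has $n$ nodes.
- The number of negative eigenvalues equals the number $Z(E)$ of zeros of the regular solution.

Both terms of the form increase with $E$, and its min-max values are continuous and strictly increasing. Hence there is at most one level in $I$ with $n$ nodes. It lies in $(E',E'']$ exactly when $Z(E')>n\ge Z(E'')$.

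The function $\Phi_\kappa$ is continuous, and it is strictly decreasing wherever it is positive. To see the latter, write the bracket in Eq. (13) as $A\,[B-L^2A/(r^2\bar A^2)]$. Both factors decrease with $E$, because $\partial_E(A/\bar A^2)=(2A-\bar A)/\bar A^3>0$ by Eq. (16).

Combining these facts with Eqs. (4) and (5), we obtain the main result. It holds for all couplings in Eq. (7) and every $\kappa$.

**(i)** *If $E_{n\kappa}\in I$ is a level whose lower component has $n$ nodes, then*

$$
\boxed{\ \left|\frac{\Phi_\kappa(E_{n\kappa})}{\pi}-\Big(n+\frac12\Big)\right|<\frac12\ } \tag{19}
$$

**(ii)** *Suppose that $E',E''\in I$ satisfy $\Phi_\kappa(E')=(n+1)\pi$ and $\Phi_\kappa(E'')=n\pi$. Then $(E',E'')$ contains exactly one level, namely $E_{n\kappa}$.*

**(iii)** *Suppose that $\Phi_\kappa$ vanishes somewhere in $I$, as it always does when $u=0$. Let $\Phi_\kappa^*$ be its limit as $E\downarrow-\mu_2$. Then the number $N_\kappa$ of levels in $I$ satisfies*

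$$
\Phi^*_\kappa/\pi-1\le N_\kappa<\Phi^*_\kappa/\pi+1 . \tag{20}
$$

Equation (1) is invariant under the exchange $\chi\leftrightarrow\phi$, $\kappa\to-\kappa$, $E\to-E$, $m+\Sigma\leftrightarrow m-\Delta$. The same statements therefore hold on the other side of the gap, with

$$
A=m+E-\Delta,\qquad B=E-m-\Sigma,\qquad L=\kappa+\tfrac12 , \tag{21}
$$

where $n$ now counts the nodes of $\chi$.

The eigenspinors follow from the Frobenius method. Let $A_i$ and $B_i$ be the Taylor coefficients of $A$ and $B$ at $r=0$. Then $(\chi,\phi)=r^{|\kappa|}\sum_j(\chi_j,\phi_j)r^j$, where for $j\ge1$

$$
(j+|\kappa|+\kappa)\chi_j=-\sum_{i<j}B_i\phi_{j-1-i},\qquad
(j+|\kappa|-\kappa)\phi_j=\sum_{i<j}A_i\chi_{j-1-i}. \tag{22}
$$

The initial value $(\chi_0,\phi_0)$ is $(1,0)$ for $\kappa<0$ and $(0,1)$ for $\kappa>0$. The series converge for all $r$, because $A$ and $B$ are entire.

These series allow the intervals in (ii) to be narrowed as far as desired, by a standard truncation. Set $u$ and $U$ to zero beyond a radius $r_c$, and put $k^2=(\mu_1-E)(\mu_2+E)$. Matching to the decaying free solution shows that the truncated problem has its levels at the roots of

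$$
k\,K_{\kappa-1/2}(kr_c)\,\chi(r_c)+(\mu_2+E)\,K_{\kappa+1/2}(kr_c)\,\phi(r_c)=0, \tag{23}
$$

where $K_\nu$ is the modified Bessel function. The two Hamiltonians differ in norm by at most

$$
\delta=\max\big(|p|+|q|,\ |\tilde p|+|\tilde q|\big)\,e^{-\alpha r_c}.
$$

Suppose that a closed interval contains $j$ levels of one of them. By the spectral theorem, the interval widened by $\delta$ at each end contains at least $j$ levels of the other, provided it stays inside the gap. This step does not require Eq. (8).

We now apply the result to the two cases treated in Ref. [7].

### 1. Pseudospin Case

Let $u=0$ and $U=\gamma V_M$. This covers two models:

- The PDM model of Ref. [7] has $m=m_0-V_M$, $\Delta=V_M$ and $m+\Sigma=m_0$. Here $\gamma=2$ and $\mu_1=\mu_2=m_0$.
- The constant-mass model has $\Delta=V_M$ and $\Sigma=C$. Here $\gamma=1$, $\mu_1=m_0+C$ and $\mu_2=m_0$.

With $\varepsilon=\mu_1-E$, statements (i)–(iii) hold in the whole gap for

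$$
\Phi_\kappa(E)=\int_0^\infty\Big[\varepsilon\,(\gamma V_M-\mu_2-E)-\frac{(\kappa-\frac12)^2}{r^2}\Big]_+^{1/2}dr . \tag{24}
$$

The integrand vanishes unless $V_M>0$, that is, unless $r<r_0-(\ln2)/\alpha$. The binding therefore comes from the core of the Morse potential. The point $r_0$, about which the Pekeris expansion is made, is classically forbidden at every energy in the gap.

For $\beta\le\ln2$ there are no levels. For $\beta>\ln2$, dropping the centrifugal term in Eq. (20) gives $N_\kappa<N_0+1$, where

$$
N_0=\frac{\sqrt{\gamma D(\mu_1+\mu_2)}}{\pi\alpha}\Big[\sqrt{Y(Y-2)}-\operatorname{arcosh}(Y-1)\Big]. \tag{25}
$$

By monotone convergence, $N_\kappa/N_0\to1$ as the prefactor grows with $\beta$ and $\kappa$ fixed. The model can thus have arbitrarily many levels.

The Pekeris energy equations, Eqs. (34) and (37) of Ref. [7], both read

$$
2\sqrt{a_0a_1+\varepsilon(\mu_2+E)}-\frac{a_0a_2+2\gamma D\varepsilon}{\sqrt{a_0a_3-\gamma D\varepsilon}}=(2n+1)\alpha, \tag{26}
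$$

with

$$
a_0=\frac{\kappa(\kappa-1)}{r_0^2},\qquad a_1=1-\frac3\beta+\frac3{\beta^2},\qquad a_2=\frac4\beta-\frac6{\beta^2},\qquad a_3=\frac{3-\beta}{\beta^2}.
$$

We show that no level satisfies Eq. (26). At a level, Eq. (19) gives $\Phi_\kappa>0$. Hence $\gamma D\varepsilon\,r^2(s^2-2s)>a_0r_0^2$ for some $r$, and $Y>2$. Moreover,

$$
r^2(s^2-2s)\le Y(Y-2)\,r^2e^{-2\alpha r}\le \frac{Y(Y-2)}{e^2\alpha^2}.
$$

It follows that

$$
\gamma D\varepsilon>\frac{e^2\beta^2}{Y(Y-2)}\,a_0\ \ge\ a_0a_3 . \tag{27}
$$

The last step is trivial for $\beta\ge3$. For $\beta<3$ it follows from $(3-\beta)e^\beta\le e^2$ and $e^\beta\le2+\beta^4$. To check the second inequality on $[0,1]$, use $e^\beta\le1+(e-1)\beta$ together with $1+\beta^4\ge4\cdot27^{-1/4}\beta\ge(e-1)\beta$. On $[1,3]$ the function $\beta^4-e^\beta$ is increasing.

By Eq. (27), the denominator in Eq. (26) is imaginary. The numerator is positive, since it exceeds $a_0(a_2+2a_3)=2a_0/\beta\ge0$. The first term is real, since $a_1\ge\frac14$. Therefore *Eq. (26) fails at every level, for all parameters and for either sign of each square root.*

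### 2. Spin Case

For $m=m_0$, $\Delta=C$ and $\Sigma=V_M$, we use Eq. (21) with $M=m_0+E-C$. Statements (i)–(iii) hold in the whole gap, with the direction of the energy reversed, for

$$
\Phi_\kappa(E)=\int_0^\infty\Big[M\,(E-m_0-V_M)-\frac{(\kappa+\frac12)^2}{r^2}\Big]_+^{1/2}dr . \tag{28}
$$

The symmetry may also be dropped. For a pure vector or a pure scalar Morse potential, Eqs. (13) and (21) cover all levels with $E>-m_0+3D(Y^2+2Y)$. For the CO parameters of Ref. [7], $D(Y^2+2Y)\approx2.3$ keV while $m_0\approx6.4$ GeV. Every level of the molecular well is then included.

In the spin case the Pekeris approximation is meaningful, but its error in the number of levels is unbounded. Take Eq. (42) of Ref. [7], with the sign of the square root that gives a decaying solution:

$$
n+\frac12=J(E)\equiv\frac1\alpha\left[\frac{2DM-b_0a_2}{2\sqrt{DM+b_0a_3}}-\sqrt{b_0a_1+M(m_0-E)}\right], \tag{29}
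$$

where $b_0=\kappa(\kappa+1)/r_0^2$. The first term increases with $M$, because $2a_3+a_2/2>0$. Hence $J(E)\le J(m_0)$ in the gap, and Eq. (29) yields at most $J(m_0)+\frac12$ values of $n$.

Fix $\alpha$ and $\beta>\ln2$. Put $G=D(2m_0-C)$, and let $G\to\infty$ with $\zeta=|\kappa+\frac12|/(r_0\sqrt G)$ fixed and small. Then

$$
\frac{\alpha J(m_0)}{\sqrt G}\to1-\zeta\sqrt{a_1}+O(\zeta^2).
$$

For the true number of levels, Eq. (20) gives

$$
\frac{\alpha N_\kappa}{\sqrt G}\to\frac\alpha\pi\int_0^\infty\Big[2s-s^2-\frac{\zeta^2r_0^2}{r^2}\Big]_+^{1/2}dr=1-o(\zeta).
$$

To verify the last equality, note that the expression equals $1$ at $\zeta=0$. With $F=2s-s^2>0$, the integrand is lowered by at most $\min\{\sqrt F,\ \zeta^2r_0^2/(r^2\sqrt F)\}$. Split the integral at the large root $r_\zeta$ of $\sqrt s=\zeta r_0/r$. Each part is $O(\zeta/r_\zeta)$, and $r_\zeta\to\infty$ as $\zeta\to0$.

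Since $a_1\ge\frac14$, Eq. (29) misses a number of levels proportional to $\sqrt G$ for every sufficiently small $\zeta>0$. By contrast, Eq. (20) is never off by more than one.

In summary, we have obtained an energy equation for the effective mass Dirac-Morse problem that keeps the centrifugal and spin-orbit terms and does not need spin or pseudospin symmetry. Its error is less than half a unit in the radial quantum number for every $\kappa$, and it counts the levels to within one. In the pseudospin case it replaces a formula that no bound state satisfies.

The result has two limitations. We do not claim that the constant $\frac12$ is optimal for the Morse shape: for low levels of the spin case the Pekeris value may be much closer than this bound, and finer guaranteed accuracy requires Eq. (23). Also, Eq. (19) is proved only in the range (8) and its mirror image under Eq. (21). For stronger symmetry breaking we have only Eqs. (22) and (23).

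---

[1] O. von Roos, Phys. Rev. B **27**, 7547 (1983).

[2] G. Bastard, *Wave Mechanics Applied to Semiconductor Heterostructures* (Les Éditions de Physique, Les Ulis, 1988).

[3] P. M. Morse, Phys. Rev. **34**, 57 (1929).

[4] B. Bagchi and R. Ghosh, arXiv:2201.05296.

[5] J. N. Ginocchio, Phys. Rep. **414**, 165 (2005).

[6] H. Liang, J. Meng and S.-G. Zhou, Phys. Rep. **570**, 1 (2015).

[7] A. Arda, R. Sever, C. Tezcan and H. Akçay, arXiv:1003.0269.

[8] C. L. Pekeris, Phys. Rev. **45**, 98 (1934).

[9] C. Berkdemir, Nucl. Phys. A **770**, 32 (2006); O. Bayrak and I. Boztosun, J. Phys. A **40**, 11119 (2007); W.-C. Qiang, R.-S. Zhou and Y. Gao, J. Phys. A **40**, 1677 (2007).

[10] O. Aydoğdu and R. Sever, Phys. Lett. B **703**, 379 (2011); H. Akçay and R. Sever, arXiv:1212.5349.

[11] I. Nasser, M. S. Abdelmonem, H. Bahlouli and A. D. Alhaidari, arXiv:0706.2371; A. K. Roy, arXiv:1307.4978; Q. Liu, Z.-M. Niu and J.-Y. Guo, Phys. Rev. A **87**, 052122 (2013).

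[12] V. Yu. Lazur, O. K. Reity and V. V. Rubish, Theor. Math. Phys. **143**, 559 (2005).

[13] O. Sutton and A. B. Watson, arXiv:2605.27592.

[14] F. Brau and F. Calogero, J. Math. Phys. **44**, 1554 (2003); J. Phys. A **36**, 12021 (2003).

[15] E. Makai, Comment. Math. Helv. **16**, 153 (1944).

[16] P. Hartman, J. London Math. Soc. **27**, 492 (1952).

[17] R. E. Langer, Phys. Rev. **51**, 669 (1937).

[18] J. Dolbeault, M. J. Esteban and E. Séré, J. Funct. Anal. **174**, 208 (2000).

[19] J. Weidmann, *Spectral Theory of Ordinary Differential Operators*, Lecture Notes in Mathematics 1258 (Springer, Berlin, 1987), Ch. 14.
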